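\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{prop}{Properties}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Bb}{\overline{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\title{\bf\large Wellposedness for a degenerate parabolic equation of chemotaxis:
a short proof by two-point comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Montaru's theorem on local wellposedness, regularity and
the blow-up alternative for the equation $u_t=x^{2-2/N}u_{xx}+u\,u_x^q$, $0<q<1$,
under the constraint $u_x\geq0$. The original proof regularizes the nonlinearity
and the initial data, and obtains the constraint by differentiating the equation.
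We need none of these steps. We drop the constraint and solve the equation by one
application of Schauder's fixed point theorem. An elementary comparison of two
solutions at two different points then gives both the constraint and uniqueness.
\end{abstract}

\section*{Introduction}

Let $N\geq2$ be an integer, $0<q<1$ and $m\geq0$. This paper concerns the problem
\begin{equation}\tag{$PDE_m$}
\left\{
\begin{array}{ll}
u_t=x^{2-\frac2N}\,u_{xx}+u\,u_x^{\,q}, & t>0,\ 0<x\leq1,\\[2pt]
u(t,0)=0,\quad u(t,1)=m, & t\geq0,\\[2pt]
u_x\geq0, & t>0,\ 0\leq x\leq1.
\end{array}
\right.
\end{equation}
It describes the radial solutions, in the unit ball of $\mathbb{R}^N$, of the
Patlak--Keller--Segel system
$$\rho_t=\Delta\rho-\nabla\cdot(\rho^q\nabla c),\qquad -\Delta c=\rho,$$
with no flux for the cell density $\rho$ and a zero Dirichlet condition for the
chemoattractant $c$. Up to normalization, $u(t,x)$ is the mass of the cells in the
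ball of radius $x^{1/N}$, so the constraint $u_x\geq0$ says that the density is
nonnegative. The diffusion in $(PDE_m)$ degenerates at $x=0$, and the nonlinearity
fails to be Lipschitz at $u_x=0$.

Montaru \cite[Theorem 2.1]{M1} proved that $(PDE_m)$ has a unique maximal classical
solution, which persists as long as $u(t,x)/x$ stays bounded. This result is the
basis of the study of the critical mass for $q=2/N$ in \cite{M2}. The proof in
\cite{M1}, which is the only one we know, first removes the degeneracy by passing to
a heat equation in dimension $N+2$. Most of the remaining work goes into the
following steps.
\begin{itemize}
\item The power $u_x^q$ is replaced by a regularization $f_\epsilon(u_x)$, and the
new problem is solved with estimates uniform in $\epsilon$.
\item The sign of $u^\epsilon_x$ is read from the differentiated equation. This
requires third derivatives, a theory for $C^1$ data, a density lemma and a stability
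estimate.
\item The family $u^\epsilon$ is shown to be monotone in $\epsilon$ and to converge,
up to $t=0$, to a classical solution.
\end{itemize}

We keep the change of unknown and dispense with these three steps. The point is that
the nonlinearity vanishes wherever $u_x=0$. Hence $u_t\leq0$ at an interior spatial
maximum and $u_t\geq0$ at an interior spatial minimum, and a nondecreasing profile
cannot develop a descent. This argument needs no smoothness of the nonlinearity or of
the data, and it fits into the same maximum principle as the proof of uniqueness.
Existence can therefore be obtained by compactness alone, with no attention to the
sign of $u_x$. Besides calculus and Ascoli's theorem, we use only Schauder's fixed
point theorem and textbook facts on the linear heat equation in a ball.

The ingredients have the following origins. The change of unknown is that of
\cite{M1} up to a dilation. It is the averaged mass commonly used for radial
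Keller--Segel systems, see e.g.\ \cite[Section 5]{CS}. Doubling the space variable in
a one-dimensional parabolic equation is an idea of Kruzhkov \cite{K}; see
\cite{AC,GLW} for its use in gradient estimates. The exponential weight and the
diagonal case of our comparison principle come from \cite[Lemma 4.1]{M1}, and the
standard bootstrap through $L^p$ and Schauder estimates is used in \cite{M1} too.
Schauder's fixed point theorem is a usual tool for local existence in chemotaxis, see
e.g.\ \cite{VW}. For the related equation $u_t-\Delta u=a|\nabla u|^p$, including
$p<1$, see \cite{BD}.

We reprove the whole main theorem of \cite{M1}, but not the further results of that
paper. In particular the regularized problem has a second use, the construction of a
Lyapunov functional in \cite{M2}, which we do not address.

\tableofcontents

\section{Notation and strategy}

We work with the data and the notion of solution of \cite{M1}.

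\begin{Def}
We set
$$Y_m=\{u\in C([0,1]):\ u\text{ nondecreasing},\ u'(0)\text{ exists},\
u(0)=0,\ u(1)=m\},$$
$$Y_m^{1,\gamma}=\Big\{u\in Y_m\cap C^1([0,1]):\
\sup_{0<x\leq1}\frac{|u'(x)-u'(0)|}{x^\gamma}<\infty\Big\}\qquad(\gamma>0),$$
and $\cN[u]=\sup_{0<x\leq1}u(x)/x$, which is finite for $u\in Y_m$.
\end{Def}

\begin{Def}
Let $u_0\in Y_m$ and $T>0$. A function
\begin{equation}\label{class}
u\in C([0,T]\times[0,1])\cap C^1((0,T]\times[0,1])\cap C^{1,2}((0,T]\times(0,1])
\end{equation}
is a classical solution of $(PDE_m)$ on $[0,T]$ with initial condition $u_0$ if it
satisfies the equation on $(0,T]\times(0,1]$, if $u(0)=u_0$, and if $u(t)\in Y_m$ for
all $t\in[0,T]$. A solution on $[0,T)$ is a function which is a solution on $[0,T']$
for every $T'\in(0,T)$.
\end{Def}

\underline{First step:} we drop the constraint and consider the relaxed problem
\begin{equation}\tag{$rPDE_m$}
\left\{
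\begin{array}{l}
u_t=x^{2-\frac2N}\,u_{xx}+u\,|u_x|^q\quad\text{on }(0,T]\times(0,1],\\[2pt]
u(t,0)=0,\quad u(t,1)=m,\quad u(0)=u_0.
\end{array}
\right.
\end{equation}
Its classical solutions are its solutions in the class \eqref{class}. Those which are
nondecreasing in $x$ are exactly the classical solutions of $(PDE_m)$.

\medskip
\underline{Second step:} we remove the degeneracy. Let $B$ be the open ball of centre
$0$ and \emph{radius $N$} in $\mathbb{R}^{N+2}$. This radius avoids any rescaling of
time. For $W\in C^1(\Bb)$ we write
$$\|W\|_{C^1}=\|W\|_\infty+\|\nabla W\|_\infty,\qquad
PW=W+\frac{y\cdot\nabla W}{N},\qquad F(W)=W\,|PW|^q,$$
so that $\|PW\|_\infty\leq\|W\|_{C^1}$. The substitution
$$u(t,x)=x\,w(t,y),\qquad |y|=Nx^{1/N},$$
leads to the transformed problem (see \eqref{derivatives} below)
\begin{equation}\tag{$tPDE_m$}
\left\{
\begin{array}{l}
w_t=\Delta w+F(w)\quad\text{on }(0,T]\times\Bb,\\[2pt]
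w=m\ \text{ on }[0,T]\times\partial B,\qquad w(0)=w_0.
\end{array}
\right.
\end{equation}
Unlike in \cite{M1}, no sign condition on $Pw$ is imposed.

\medskip
\underline{Last step:} we look for $w$ in the form $h+v$, where $h$ solves the linear
problem
\begin{equation}\label{h}
h_t=\Delta h,\qquad h=m\ \text{ on }\partial B,\qquad h(0)=w_0.
\end{equation}
Because $q<1$, the initial singularity of the gradient is carried entirely by $h$.
So $v$ can be found in the unit ball of the unweighted space $C([0,\tau],C^1(\Bb))$.

\section{Main result: wellposedness, regularity and blow-up alternative for $(PDE_m)$}

\begin{thm}[Montaru]\label{main}
Let $N\geq2$, $q\in(0,1)$, $m\geq0$ and $K>0$. Let $u_0\in Y_m$ satisfy
$\cN[u_0]\leq K$.
\begin{itemize}
\item[i)] Problem $(PDE_m)$ with initial condition $u_0$ has a unique maximal
classical solution $u$, defined on $[0,T_{max})$ with $T_{max}>0$. For every
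$T\in(0,T_{max})$,
\begin{equation}\label{sqrt}
\sup_{0<t\leq T}\sqrt t\,\|u(t)\|_{C^1([0,1])}<\infty.
\end{equation}
\item[ii)] $T_{max}\geq\tau(K)>0$, where $\tau(K)$ depends only on $K$, $N$ and $q$.
\item[iii)] Either $T_{max}=\infty$, or $\cN[u(t)]\to\infty$ as $t\to T_{max}$.
\item[iv)] If $m>0$, then $u_x(t,0)>0$ for $0<t<T_{max}$.
\item[v)] $u\in C^{1+\frac\gamma2,2+\gamma}([t_0,T]\times[x_0,1])$ whenever
$0<t_0<T<T_{max}$, $0<x_0<1$ and $0<\gamma<q$.
\item[vi)] $u(t)\in Y_m^{1,\frac2N}$ for $0<t<T_{max}$.
\end{itemize}
\end{thm}

\begin{rmq}
The condition $m>0$ in iv) is not written in \cite{M1}, but it is necessary: we have
$Y_0=\{0\}$, so $u\equiv0$ when $m=0$.
\end{rmq}

\section{Auxiliary results}

Theorem \ref{main} rests on two independent statements.

\subsection{Problem $(rPDE_m)$}

\begin{propo}[Two-point comparison]\label{twopoint}
Let $u_1,u_2$ be classical solutions of $(rPDE_m)$ on $[0,T]$, possibly equal, with
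the same initial condition $u_0\in Y_m$. Suppose that at least one of them satisfies
$|u_x|\leq A/\sqrt t$ on $(0,T]\times[0,1]$ for some $A>0$. Then
\begin{equation}\label{order}
u_1(t,x_1)\leq u_2(t,x_2)\qquad\text{for }0\leq t\leq T,\quad 0\leq x_1\leq x_2\leq1.
\end{equation}
Consequently $u_1=u_2$, and this function is a classical solution of $(PDE_m)$.
\end{propo}

\subsection{Problem $(tPDE_m)$}

\begin{propo}[Local existence]\label{localw}
For each $K>0$ there are $\tau=\tau(K)\in(0,1]$ and $A>0$, depending only on $K$, $N$
and $q$, with the following property. If $w_0\in C(\Bb)$ is radial,
$0\leq w_0\leq K$ and $w_0=m$ on $\partial B$, then $(tPDE_m)$ has a radial solution
$w\in C([0,\tau]\times\Bb)$ such that:
\begin{itemize}
\item[a)] $\|w(t)\|_\infty\leq A$ and $\|w(t)\|_{C^1}\leq A/\sqrt t$ for
$0<t\leq\tau$;
\item[b)] $w\in C^{1+\frac\gamma2,2+\gamma}([t_0,\tau]\times\Bb)$ for $0<t_0<\tau$
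and $0<\gamma<q$;
\item[c)] if $w\geq0$ and $m>0$, then $w(t,0)>0$ for $0<t\leq\tau$.
\end{itemize}
\end{propo}

\section{Proofs}

\subsection{Comparison principle}

\begin{proof}[Proof of Proposition \ref{twopoint}]
The function $\lambda(t)=1+A^qt^{-q/2}$ is integrable on $(0,T)$. If \eqref{order}
fails, then
$$e^{-\int_0^t\lambda}\,\big(u_1(t,x_1)-u_2(t,x_2)\big)$$
has a positive maximum on the compact set
$\{0\leq t\leq T,\ 0\leq x_1\leq x_2\leq1\}$. Fix a point $(t,x_1,x_2)$ where it is
attained. As $u_0$ is nondecreasing, $t>0$. Set $d(s)=u_1(s,x_1)-u_2(s,x_2)$.
Maximality with respect to time gives
\begin{equation}\label{grow}
d'(t)\geq\lambda(t)\,d(t)>0.
\end{equation}

\emph{Case $x_1<x_2$.} The point $x_1$ maximizes $u_1(t,\cdot)$ on $[0,x_2]$. If
$x_1=0$, the boundary condition gives $(u_1)_t(t,x_1)=0$. Otherwise $(u_1)_x=0$ and
$(u_1)_{xx}\leq0$ at $(t,x_1)$, and the equation gives $(u_1)_t(t,x_1)\leq0$.
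Likewise $x_2$ minimizes $u_2(t,\cdot)$ on $[x_1,1]$, and it is either $1$ or an
interior point, so $(u_2)_t(t,x_2)\geq0$. Hence $d'(t)\leq0$, contrary to
\eqref{grow}.

\emph{Case $x_1=x_2$.} This point maximizes $(u_1-u_2)(t,\cdot)$ on $[0,1]$, and it is
interior because $d(t)>0$. So $(u_1)_x$ and $(u_2)_x$ take the same value $p$ there,
with $|p|\leq A/\sqrt t$, and $(u_1-u_2)_{xx}\leq0$. Subtracting the equations gives
$d'(t)\leq|p|^q\,d(t)<\lambda(t)\,d(t)$, again contrary to \eqref{grow}.

This proves \eqref{order}. Taking $x_1=x_2$ and exchanging the two solutions, we get
$u_1=u_2$. Then \eqref{order} says that this function is nondecreasing in $x$.
\end{proof}

\subsection{Preliminaries on the heat equation}

Let $S(t)$ be the Dirichlet heat semigroup of $B$, acting on $L^\infty(B)$ through its
kernel. It preserves nonnegativity and radial symmetry. The function $S(t)\phi$ is
smooth on $(0,\infty)\times\Bb$, and it is continuous up to $t=0$ if
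$\phi\in C(\Bb)$ vanishes on $\partial B$. For $0<\tau\leq1$ we set
$$Q=[0,\tau]\times\Bb,\qquad \D f(t)=\int_0^tS(t-s)f(s)\,ds.$$
Thus $v=\D f$ is the solution of $v_t-\Delta v=f$ with zero initial and boundary
values.

We recall three classical linear estimates from \cite{LSU}. The first follows from the
bounds on the Green function (Theorem IV.16.3). The second is the $L^p$ estimate
combined with the Sobolev embedding (Theorem IV.9.1 and Lemma II.3.3). The third is the
Schauder estimate (Theorem IV.5.2).

\begin{prop}\quad
\begin{itemize}
\item[(H1)] There is $C_0=C_0(N)$ such that
$\|S(t)\phi\|_{C^1}\leq C_0\,t^{-1/2}\|\phi\|_\infty$ for all $\phi\in L^\infty(B)$
and $0<t\leq1$.
\item[(H2)] If $f\in L^\infty(Q)$ and $0<\alpha<1$, then $\D f$ and $\nabla\D f$ belong
to $C^{\frac\alpha2,\alpha}(Q)$, with norms at most $C(N,\alpha,\tau)\|f\|_\infty$.
\item[(H3)] If $f\in C^{\frac\gamma2,\gamma}(Q)$ with $0<\gamma<1$ and $f(0,\cdot)=0$,
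then $v=\D f$ belongs to $C^{1+\frac\gamma2,2+\gamma}(Q)$ and satisfies
$v_t-\Delta v=f$ at every point of $Q$.
\end{itemize}
\end{prop}

Let $X=C([0,\tau],C^1(\Bb))$, with norm $\|v\|_X=\max_t\|v(t)\|_{C^1}$. For $f$
continuous on $(0,\tau]\times\Bb$, let
$[f]=\sup_{0<t\leq\tau}t^{q/2}\|f(t)\|_\infty$.

\begin{lem}\label{duhamel}
There is $C_1=C_1(N,q)$ such that $[f]<\infty$ implies $\D f\in X$ and
$$\|\D f\|_X\leq C_1\,\tau^{\frac{1-q}2}\,[f].$$
For every $M>0$, the set $\{\D f:[f]\leq M\}$ is relatively compact in $X$.
\end{lem}

\begin{proof}
Let $[f]\leq M$ and $0<\delta\leq\tau$. Write $f=f_1+f_2$, where $f_1=f$ for
$t\leq\delta$ and $f_1=0$ for $t>\delta$. With $\sigma=\min(t,\delta)$, (H1) gives
$$\|\D f_1(t)\|_{C^1}\leq C_0[f]\int_0^\sigma(\sigma-s)^{-\frac12}s^{-\frac q2}\,ds
\leq C_1\,\delta^{\frac{1-q}2}\,[f],$$
where $C_1=C_0\int_0^1(1-s)^{-1/2}s^{-q/2}\,ds$. Since $|f_2|\leq M\delta^{-q/2}$,
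(H2) and Ascoli's theorem place $\D f_2$ in a compact subset of $X$ which depends on
$M$ and $\delta$ but not on $f$. Letting $\delta\to0$, we see that $\D f\in X$ and
that $\{\D f:[f]\leq M\}$ is totally bounded. The choice $\delta=\tau$ gives the
estimate.
\end{proof}

\subsection{Solutions of problem $(tPDE_m)$}

We use Schauder's fixed point theorem in the following form
\cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a
Banach space into itself has a fixed point if its image is relatively compact.

\begin{proof}[Proof of Proposition \ref{localw}]
Set
$$A=(1+C_0)K+1,\qquad \tau=\min\Big\{1,\ (C_1A^{1+q})^{-\frac2{1-q}}\Big\}.$$

\underline{First step: the fixed point.} The solution of \eqref{h} is
$h(t)=m+S(t)(w_0-m)$. It is radial, continuous on $Q$ and smooth for $t>0$. We have
$0\leq h\leq K$ by the maximum principle, and
$\|h(t)\|_{C^1}\leq K+C_0K/\sqrt t$ by (H1). Let
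$$E=\{v\in X:\ v(t)\text{ is radial for all }t,\ \|v\|_X\leq1\},\qquad
\Phi(v)=\D\big(F(h+v)\big).$$
For every $v\in E$, the function $w=h+v$ satisfies the two bounds in a). Hence
$[F(h+v)]\leq A^{1+q}$. By Lemma \ref{duhamel} and the choice of $\tau$, $\Phi$ maps
the closed convex set $E$ into itself and has relatively compact image.

For $v_1,v_2\in E$ and $w_i=h+v_i$, the inequality
$\big||a|^q-|b|^q\big|\leq|a-b|^q$ gives
$$|F(w_1)-F(w_2)|\leq|v_1-v_2|\,|Pw_1|^q+|w_2|\,|P(v_1-v_2)|^q,$$
and therefore
$$[F(w_1)-F(w_2)]\leq A^q\|v_1-v_2\|_X+A\|v_1-v_2\|_X^q.$$
By Lemma \ref{duhamel}, $\Phi$ is continuous. So it has a fixed point $v\in E$. The
function $w=h+v$ is radial, is continuous on $Q$, has the required initial and boundary
values, and satisfies a).

\medskip
\underline{Second step: regularity.} Put $f=F(w)$, so that $v=\D f$. Let
$\zeta\in C^\infty([0,\tau])$ vanish near $t=0$. The semigroup law and Fubini's theorem
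give $\D(\zeta'v)(t)=\int_0^t(\zeta(t)-\zeta(s))\,S(t-s)f(s)\,ds$, that is,
$$\zeta v=\D g,\qquad g=\zeta f+\zeta'v.$$
Fix $\gamma\in(0,q)$ and let $\alpha=\gamma/q$. Since $g$ is bounded and $\zeta$ is
arbitrary, (H2) shows that $v$ and $\nabla v$, hence $w$ and $Pw$, belong to
$C^{\frac\alpha2,\alpha}([t_0,\tau]\times\Bb)$ for every $t_0>0$. As $|\cdot|^q$ is
$q$-H\"older continuous, $f\in C^{\frac\gamma2,\gamma}([t_0,\tau]\times\Bb)$ for every
$t_0>0$. Thus $g\in C^{\frac\gamma2,\gamma}(Q)$ and $g(0,\cdot)=0$, so (H3) applies.
Choosing $\zeta=1$ on $[t_0,\tau]$, we obtain b) and the equation $w_t=\Delta w+F(w)$.

\medskip
\underline{Last step: positivity.} If $w\geq0$, then $f\geq0$, so $v\geq0$ and
$w\geq h$. The function $h$ is a nonnegative solution of the heat equation, equal to
$m$ on $\partial B$. If $m>0$, the strong maximum principle gives $h(t,0)>0$ for $t>0$.
This proves c).
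\end{proof}

\subsection{Local solutions of problem $(PDE_m)$ and their regularity}

\begin{lem}\label{localu}
Let $u_0\in Y_m$ with $\cN[u_0]\leq K$, and let $\tau=\tau(K)$. Then $(PDE_m)$ has a
classical solution $U$ on $[0,\tau]$ with initial condition $u_0$. It satisfies
\eqref{sqrt} with $T=\tau$, and it satisfies assertions iv), v), vi) of Theorem
\ref{main} with $\tau$ in place of $T_{max}$.
\end{lem}

\begin{proof}
Let $y(x)=(Nx^{1/N},0,\dots,0)\in\Bb$ for $x\in[0,1]$. Define a radial function $w_0$
by $w_0(y(x))=u_0(x)/x$ for $x>0$ and $w_0(0)=u_0'(0)$. It is continuous, takes its
values in $[0,K]$ and equals $m$ on $\partial B$. Let $w$ be given by Proposition
\ref{localw}, and set
$$U(t,x)=x\,w(t,y(x)).$$
This function is continuous on $[0,\tau]\times[0,1]$ and has the required initial and
boundary values.

With $r=Nx^{1/N}$ we have $x\partial_x=\frac rN\partial_r$, and on radial functions
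$\Delta=\partial_r^2+\frac{N+1}r\partial_r$. Hence, for $t>0$ and $x>0$,
\begin{equation}\label{derivatives}
U_t=x\,w_t,\qquad U_x=Pw,\qquad U_{xx}=x^{\frac2N-1}\Delta w,
\end{equation}
where the right-hand sides are evaluated at $(t,y(x))$. The first two formulas also
hold at $x=0$, since $U(t,0)=0$ and $U(t,x)/x\to w(t,0)=Pw(t,0)$ as $x\to0$. So $U$
belongs to the class \eqref{class} and solves $(rPDE_m)$.

By a), $|U|\leq A$ and $|U_x|\leq A/\sqrt t$, which gives \eqref{sqrt}. Proposition
\ref{twopoint} with $u_1=u_2=U$ now shows that $U$ is a classical solution of
$(PDE_m)$.

In particular $U\geq0$, so $w\geq0$, and iv) follows from c) because
$U_x(t,0)=w(t,0)$. Assertion v) follows from b) because $y(\cdot)$ is smooth on
$[x_0,1]$. Finally, integrating the last formula in \eqref{derivatives} gives
$$|U_x(t,x)-U_x(t,0)|\leq\frac N2\,\|\Delta w(t)\|_\infty\,x^{\frac2N},$$
which is vi).
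\end{proof}

\subsection{Proof of Theorem \ref{main}}

\underline{Assertions i) and ii).} Let $u$ be any classical solution on some $[0,T]$
with initial condition $u_0$, and let $T_1=\min(T,\tau(K))$. By Proposition
\ref{twopoint}, $u$ agrees on $[0,T_1]$ with the solution $U$ of Lemma \ref{localu}.
Since $u$ and $u_x$ are bounded on $[T_1,T]\times[0,1]$, $u$ satisfies \eqref{sqrt}.
Proposition \ref{twopoint} therefore applies to any two classical solutions with the
same initial condition, and they agree wherever both are defined.

Let $T_{max}$ be the supremum of all $T$ such that there is a classical solution on
$[0,T]$ with initial condition $u_0$. These solutions are the restrictions of a single
solution $u$ on $[0,T_{max})$, and $T_{max}\geq\tau(K)$ by Lemma \ref{localu}.

\medskip
\underline{Assertion iii).} Let $L>0$, and let $s\in[0,T_{max})$ satisfy
$\cN[u(s)]\leq L$. Lemma \ref{localu} gives a solution $U^s$ on $[0,\tau(L)]$ with
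initial condition $u(s)$. By uniqueness,
\begin{equation}\label{restart}
u(t)=U^s(t-s)\qquad\text{for }s\leq t<\min(T_{max},s+\tau(L)).
\end{equation}
This interval has positive length, so $u$ and $U^s(\cdot-s)$ combine into a classical
solution on $[0,s+\tau(L)]$. Hence $T_{max}\geq s+\tau(L)$.

If $T_{max}<\infty$, it follows that $\cN[u(s)]>L$ as soon as $s>T_{max}-\tau(L)$. As
$L$ is arbitrary, this is iii). Since $\cN[u(s)]\leq\|u_x(s)\|_\infty$, it also shows
that $u$ has no classical extension to the closed interval $[0,T_{max}]$.

\medskip
\underline{Assertions iv), v) and vi).} Fix $t\in(0,T_{max})$, and let $L>0$ be an
upper bound for $u_x$ on $[t/2,t]\times[0,1]$. Choose $s\in[t/2,t)$ with
$t<s+\tau(L)$. Then $\cN[u(s)]\leq L$, so \eqref{restart} holds on a neighbourhood of
$t$. Lemma \ref{localu} gives iv) and vi) at time $t$, and v) on a neighbourhood of
$t$. Covering $[t_0,T]$ by finitely many such neighbourhoods completes the proof.
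\hfill$\square$

\end{document}
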